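\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label={\rm(\arabic*)},topsep=0.5ex,itemsep=0ex}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
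\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cAt}{\widetilde{\mathcal{A}}}
\newcommand{\cMt}{\widetilde{\mathcal{M}}}
\newcommand{\Deltat}{\widetilde{\Delta}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Crss}{\mathcal{C}_{\mathrm{rss}}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf II$_1$ factors with exactly $n$ group measure \vspace{0.5ex}\\ space decompositions: a short proof}
\end{center}
\begin{center}
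Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Krogager and Vaes determined all group measure space decompositions of a class of left-right Bernoulli crossed products, and so obtained II$_1$ factors with a prescribed number of group measure space Cartan subalgebras. We give a short proof of their theorems by treating the dual coaction as a $1$-cocycle. The base algebra no longer has to be amenable. Our examples realize every positive integer, and not only the powers of $2$, as the number of decompositions up to unitary conjugacy.
\end{abstract}

\section{Introduction}

A free ergodic probability measure preserving action $\Lambda \actson (Y,\eta)$ gives rise to the II$_1$ factor $M = L^\infty(Y) \rtimes \Lambda$ of Murray and von Neumann. The subalgebra $L^\infty(Y)$ is maximal abelian and regular in $M$, and the subalgebras of $M$ that arise in this way are called \emph{group measure space Cartan subalgebras}. To recover the action from $M$, one needs to know how many of them there are. There can be several, even up to automorphisms of $M$, by \cite{CJ82}. On the other hand, Popa's deformation/rigidity theory has produced large classes of factors in which there is only one up to unitary conjugacy, see \cite{OP07,PV09,Io10,PV11,PV12}.

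Krogager and Vaes \cite{KV15} were the first to list all group measure space Cartan subalgebras of a factor that has more than one. Their main theorem provides, for every $n \geq 0$, a factor with exactly $2^n$ of them up to unitary conjugacy and, for every $n \geq 1$, a factor with exactly $n$ of them up to automorphisms. The purpose of this article is to give a simpler proof. Both statements are contained in the following result.

\begin{letterthm}\label{thmA}
Let $n \geq 1$ be an integer. There is a II$_1$ factor $M$ whose group measure space Cartan subalgebras form exactly $n$ unitary conjugacy classes. No automorphism of $M$ maps one of these classes to another one.
\end{letterthm}

For the examples of \cite{KV15}, a finite number of unitary conjugacy classes is always a power of $2$, see \cite[Remark 6.4]{KV15}. As far as we know, the other values had not been realized. See \cite{JX26} for a recent discussion of the question.

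We use the same construction as \cite{KV15}. Its input is a trace preserving action $\be : \Gamma \actson (A_0,\tau_0)$. Write $A = A_0^\Gamma$ for the infinite tensor power and $\pi_k : A_0 \to A$ for the copy of $A_0$ in position $k \in \Gamma$. Put
\begin{equation}\label{eq.M}
G = \Gamma \times \Gamma \; , \qquad \si_{(g,h)} \circ \pi_k = \pi_{gkh^{-1}} \circ \be_h \; , \qquad M = A \rtimes_\si G \; .
\end{equation}
Theorem \ref{thmA} is deduced from the following classification. For amenable $A_0$, it is the main result of \cite{KV15}.

\begin{letterthm}\label{thmB}
Let $\Gamma$ be a torsion free nonelementary hyperbolic group or the free group $\F_\infty$. Assume that $A_0 \neq \C 1$ and $\Ker \be \neq \{e\}$, and define $M$ by \eqref{eq.M}. A subalgebra of $M$ is a group measure space Cartan subalgebra if and only if it is unitarily conjugate to $B_0^\Gamma$ for some group measure space decomposition $A_0 = B_0 \rtimes \Lambda_0$ in which $B_0$ and $\Lambda_0$ are globally $\be$-invariant.
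\end{letterthm}

Theorem \ref{thm.main} is a more precise version, which also describes the acting groups and decides when two decompositions are conjugate. It contains \cite[Theorem 5.1 and Proposition 5.14]{KV15}. The examples for Theorem \ref{thmA} are constructed in Section \ref{sec.examples}.

Given a decomposition $M = B \rtimes \Lambda$, the main difficulty is to conjugate the canonical unitaries $(u_g)_{g \in G}$ into $\T\Lambda$. The tool for this is the \emph{dual coaction} $\Delta : M \to M \ovt M$, $\Delta(bv) = bv \ot v$, first used for such purposes in \cite{PV09}. In \cite{KV15}, the algebra $\Delta(L(G))$ is located by the spectral gap theorems of \cite{BV12}. Transfer of rigidity \cite{PV09} and the ultrapower method of \cite{Io11} then produce commuting nonamenable subgroups of $\Lambda$. These are conjugated into $L(G)$, split along the two factors of $G$, conjugated into $\T G$ by a theorem on heights, and finally enlarged. Embeddings between factors of the form \eqref{eq.M} were later classified in \cite{PV21,DV24,DV25}, by methods that also start by locating the image of $L(G)$.

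Our proof needs none of these steps. Suppose for a moment that $B \subset A$. Then $A u_g$ is a $B$-bimodule, so that $\Delta(u_g) \in (A \ovt M)(u_g \ot 1)$. In other words, $g \mapsto \Delta(u_g)(u_g^* \ot 1)$ is a \emph{$1$-cocycle for the Bernoulli action}. It plays the role of the cocycle of an orbit equivalence in \cite{Po05}. In general we only know that $B \prec A$, and this still gives a generalized $1$-cocycle (Lemma \ref{lem.cocycle}). By cocycle superrigidity, every $u_g$ has a large Fourier coefficient in $B \rtimes \Lambda$ (Lemma \ref{lem.height}). This coefficient yields a second generalized $1$-cocycle, now for the action on $A \ovt A$ (Lemma \ref{lem.second}). Applying cocycle superrigidity again, $\Delta(u_g)$ is unitarily conjugate to $u_g \ot u_g$ up to a character, and an argument modeled on \cite{IPV10} moves $G$ into $\T\Lambda$.

The only deep result that we quote is the dichotomy of \cite{PV11,PV12}. It serves to get $B \prec A$ and two facts about subgroups of $\Gamma$. The other ingredients, including cocycle superrigidity, are proved below, and no result of \cite{KV15} is assumed. The computation of the examples is shorter as well: we take for $A_0$ the von Neumann algebra of a unitriangular group over $\Z/2\Z$, whose invariant decompositions can be read off from two-dimensional subalgebras.

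\section{Preliminaries}

Tracial von Neumann algebras are assumed to have separable predual, and the groups in crossed products are countable. We write $(P)_1$ for the unit ball of $P$ and $R(x)$ for the operator of right multiplication by $x \in P$ on $L^2(P)$.

\subsection{Intertwining of group homomorphisms}

Let $D \subset (P,\tau)$ be tracial von Neumann algebras. The basic construction $\langle P,e_D \rangle = R(D)'$ carries the trace $\Tr(x e_D y) = \tau(xy)$. Its projections correspond to the closed right $D$-submodules of $L^2(P)$, and $\Tr$ gives their $D$-dimension. The next lemma is a form of Popa's intertwining criterion \cite[Theorem 2.1 and Corollary 2.3]{Po03}.

\begin{lemma}\label{lem.intertwine}
Let $U,V : \cG \to \cU(P)$ be group homomorphisms with $U_g D U_g^* = D$ for all $g$. Define $\rho_g(\xi) = V_g \xi U_g^*$ for $\xi \in L^2(P)$. Let $P_0 \subset P$ be a subset with $\|\cdot\|_2$-dense linear span. The following are equivalent.
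\begin{enumerate}
\item $L^2(P)$ has a nonzero $\rho$-invariant right $D$-submodule of finite $D$-dimension.
\item There is a nonzero $T \in L^2(\langle P,e_D \rangle,\Tr)$ with $\rho_g T \rho_g^* = T$ for all $g \in \cG$.
\item There are a finite set $\cF \subset P_0$ and $\delta > 0$ with $\sum_{x,y \in \cF} \|E_D(x^* V_g y U_g^*)\|_2^2 \geq \delta$ for all $g \in \cG$.
\end{enumerate}
\end{lemma}

When these conditions hold, we say that \emph{$V \prec U$ over $D$}. For a von Neumann subalgebra $Q \subset P$, the usual relation $Q \prec D$ is the case $\cG = \cU(Q)$, $V = \id$, $U = 1$.

\begin{proof}
We have $\rho_g \, x e_D y^* \rho_g^* = \rho_g(x) e_D \rho_g(y)^*$. So $\Ad \rho$ is a unitary representation on $L^2(\langle P,e_D \rangle)$ and
$$\langle \rho_g \, y e_D y^* \rho_g^* \, , \, x e_D x^* \rangle = \|E_D(x^* V_g y U_g^*)\|_2^2 \; .$$
Clearly (1) implies (2). For the converse, take a spectral projection of $TT^*$. If (3) fails, there is a net $g_i$ along which the displayed coefficients tend to $0$ for all $x,y \in P_0$, and hence for all $x,y \in P$. Since the elements $x e_D x^*$ span a dense subspace, (2) fails. If (3) holds, put $S = \sum_{x \in \cF} x e_D x^*$. The element $T$ of minimal norm in the closed convex hull of the orbit of $S$ is invariant and satisfies $\langle T,S \rangle \geq \delta$.
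\end{proof}

\subsection{Relatively strongly solid groups}

A subalgebra $Q \subset P$ is \emph{amenable relative to} $D$ if $\langle P,e_D \rangle$ has a $Q$-central state extending $\tau$, see \cite{OP07}. An amenable $Q$ is amenable relative to every $D$. The class $\Crss$ of \cite[Definition 2.7]{CIK13} consists of the nonamenable groups $\Gamma$ for which the following holds in every tracial crossed product $P = D \rtimes \Gamma$ (and in its corners, which we do not need): if $Q \subset P$ is amenable relative to $D$ and $Q \not\prec D$, then the normalizer $\cN_P(Q)''$ is amenable relative to $D$. This class contains the free groups $\F_n$, $2 \leq n \leq \infty$, by \cite[Theorem 1.6]{PV11}, and the nonelementary hyperbolic groups by \cite[Theorem 1.4]{PV12}.

\begin{lemma}\label{lem.rss}
Let $\Gamma \in \Crss$ be torsion free.
\begin{enumerate}
\item Every regular abelian subalgebra $Q$ of a tracial crossed product $D \rtimes \Gamma$ satisfies $Q \prec D$.
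\item Nontrivial normal subgroups of $\Gamma$ are nonamenable and nontrivial elements of $\Gamma$ have an amenable centralizer.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q \subset P = D \rtimes \Gamma$ be amenable with $Q \not\prec D$, and assume that $\cN_P(Q)''$ contains the subgroup $L < \Gamma$. The projections $u_g e_D u_g^*$ generate a copy of $\ell^\infty(\Gamma)$ in $\langle P,e_D \rangle$. Restricting the central state to it gives an $L$-invariant mean on $\Gamma$, so that $L$ is amenable. This proves (1). With $D = \C$, it also shows that infinite amenable subgroups of $\Gamma$ have an amenable normalizer, which gives (2).
\end{proof}

\subsection{Group measure space decompositions}

We use the terminology of \cite{KV15}. A \emph{gms decomposition} of $(P,\tau)$ is a pair $(B,\Lambda)$ consisting of a maximal abelian subalgebra $B$ and a group $\Lambda$ of unitaries normalizing $B$, such that $B \cup \Lambda$ generates $P$ and $E_B$ vanishes on $\Lambda \setminus \{1\}$. Thus $P = B \rtimes \Lambda$. Two decompositions are \emph{identical} if they have the same $B$ and the same $\T\Lambda$. They are \emph{unitarily conjugate}, resp.\ \emph{conjugate by an automorphism}, if an inner, resp.\ arbitrary, automorphism makes them identical. The dual coaction $\Delta : P \to P \ovt P$ is the normal $*$-homomorphism given by $\Delta(bv) = bv \ot v$ for $b \in B$, $v \in \Lambda$. Since $B$ is maximal abelian,
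\begin{equation}\label{eq.average}
E_B(x) \in \overline{\operatorname{conv}}^{\|\cdot\|_2} \{ d x d^* \mid d \in \cU(B) \} \quad\text{for all}\;\; x \in P \; .
\end{equation}

\begin{lemma}\label{lem.fourier}
Let $L$ be a group of trace preserving automorphisms of $P$ that globally preserve $B$ and $\Lambda$. If $x = \sum_{v \in \Lambda} b_v v$ is fixed by $L$ and $b_v \neq 0$, then $v$ and $b_v$ have finite $L$-orbits.
\end{lemma}

\begin{proof}
We have $\theta(b_v) = b_{\theta(v)}$ for all $\theta \in L$, and $\sum_v \|b_v\|_2^2 < \infty$.
\end{proof}

\subsection{Weak mixing of the left-right action}\label{sec.mixing}

From now on, $\Gamma$ is a torsion free group in $\Crss$ and $\be : \Gamma \actson (A_0,\tau_0)$ is a trace preserving action with $A_0 \neq \C 1$ and $\Ker \be \neq \{e\}$. We keep the notation \eqref{eq.M} and let $G$ act on $\Gamma$ by $(g,h) \cdot k = gkh^{-1}$. We put
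$$G_1 = \Gamma \times \{e\} \; , \qquad G_2 = \{e\} \times \Gamma \; , \qquad K = \{(g,g) \mid g \in \Ker \be\} \; .$$
For a finite set $S \subset \Gamma$, let $\cK_S \subset L^2(A)$ be the closed span of the tensors $\prod_{k \in S} \pi_k(a_k)$ with $\tau_0(a_k) = 0$. Then $L^2(A) = \bigoplus_S \cK_S$ and $\si_g(\cK_S) = \cK_{g \cdot S}$. Since $\Gamma$ is torsion free, $G_i$ acts freely on the nonempty finite subsets of $\Gamma$. Therefore,
\begin{equation}\label{eq.regular}
\text{the representation of $G_i$ on $L^2(A) \ominus \C 1$ is a multiple of the regular representation.}
\end{equation}

A unitary representation is \emph{weakly mixing} if it has no nonzero finite dimensional subrepresentation. Its tensor product with any other representation is then weakly mixing too. We repeatedly use the following remark. If a representation permutes orthogonal projections $(p_i)_i$ with sum $1$, then every finite dimensional subrepresentation lies under the sum of those $p_i$ that have a finite orbit. Indeed, for an invariant finite rank projection $q$, the function $i \mapsto \Tr(q p_i)$ is summable and constant on orbits.

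\begin{lemma}\label{lem.mixing}
\begin{enumerate}
\item The representation $(\Ad u_g)_{g \in G}$ on $L^2(M) \ominus \C 1$ is weakly mixing. In particular, $M$ is a II$_1$ factor.
\item For every nonamenable subgroup $L < G$, there is a $k \in \Gamma$ such that all $L$-invariant elements of $A$ belong to $\pi_k(A_0)$.
\item $K$ fixes $\pi_e(A_0)$ pointwise, and every element of $M$ with a finite $K$-orbit belongs to $\pi_e(A_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L^2(M) = \bigoplus_{S,h} \cK_S u_h$ and $\Ad u_g$ sends the summand with index $(S,h)$ to the one with index $(g \cdot S, ghg^{-1})$. By Lemma \ref{lem.rss}(2), every nontrivial element of $\Gamma$ has infinitely many conjugates under $\Ker \be$. So the only indices with a finite $K$-orbit are $(\emptyset,e)$ and $(\{e\},e)$, and only the first has a finite $G$-orbit. This proves (1) and (3). The joint stabilizer in $G$ of two distinct points $k,l \in \Gamma$ is isomorphic to the centralizer of $k^{-1} l$, which is amenable. So at most one point of $\Gamma$ has a finite $L$-orbit, and (2) follows.
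\end{proof}

\section{Cocycle superrigidity}

The following is a version of Popa's cocycle superrigidity theorem for product groups \cite{Po06}, for the generalized $1$-cocycles of \cite{Po01}. Related results for co-induced and noncommutative Bernoulli actions appear in \cite[Theorem 4.1]{Dr15}, \cite[Theorem 3.6]{CIOS21} and \cite[Section 6]{NV26}. The proof follows Popa's scheme of spectral gap, transversality and gluing of intertwiners. As a deformation, we flip two copies of $A$ over a random set of coordinates, as one does to define noise operators in probability theory. This works for every base algebra and every $\be$.

\begin{thm}\label{thm.cocycle}
Let $(N,\tau)$ be a tracial von Neumann algebra and $\cH$ a nonzero right Hilbert $(A \ovt N)$-module of finite $(A \ovt N)$-dimension. Let $\rho$ be a unitary representation of $G$ on $\cH$ such that $\rho_g(\xi x) = \rho_g(\xi) \, (\si_g \ot \id)(x)$ for all $\xi \in \cH$, $x \in A \ovt N$. Then $\cH$ has a nonzero $\rho$-invariant $N$-submodule of finite $N$-dimension.
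\end{thm}

\begin{proof}
Put $\cN = B(\ell^2) \ovt N$ and $\cA = A \ovt \cN$, with their natural semifinite traces and with $G$ acting trivially on $\cN$. Write $\cH = p(L^2(A) \ot \ell^2 \ot L^2(N))$ for a projection $p \in \cA$ of finite trace, and extend $\rho_g$ by $0$ on $\cH^\perp$. Let $s_g$ be the unitary on $L^2(A)$ defined by $\si_g$. Then $\om_g = \rho_g s_g^*$ commutes with the right action of $A \ovt N$, so that $\om_g \in \cA$. In $\cM = \cA \rtimes G$, the elements $V_g = \om_g u_g$ define a homomorphism $G \to \cU(p \cM p)$.

Let $G$ act on $C = L^\infty([0,1])^\Gamma$ by permuting the coordinates. Put $\cAt = C \ovt A \ovt \cA$, with the diagonal action still denoted by $\si$, and $\cMt = \cAt \rtimes G \supset \cM$. For a Borel set $E \subset [0,1]$, consider the automorphism of $L^\infty([0,1], A_0 \ovt A_0)$ that is the flip over $E$ and the identity elsewhere. Its infinite tensor power is a trace preserving automorphism of $C \ovt A \ovt A$ commuting with $\si$. It extends to an automorphism $\al_E$ of $\cMt$ that fixes $\cN$ and all $u_g$. We have $\al_E \al_{E'} = \al_{E \triangle E'}$. For every $x \in L^2(\cMt)$, we have $\|\al_E(x) - x\|_2 \to 0$ when the measure $|E|$ tends to $0$, as one checks on elementary tensors.

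Denote by $\cE$ the orthogonal projection of $L^2(\cMt)$ onto $L^2(\cM)$. The operator $\Theta = \cE \al_E$ on $L^2(\cM)$ multiplies $(\cK_S \ot L^2(\cN)) u_g$ by $(1-|E|)^{|S|}$. So $0 \leq \Theta \leq 1$ and, for $x \in L^2(\cM)$,
\begin{equation}\label{eq.transversal}
\|\al_E(x) - x\|_2^2 = 2 \langle (1-\Theta) x,x \rangle \leq 2 \langle (1-\Theta^2) x,x \rangle = 2 \, \|(1-\cE)\al_E(x)\|_2^2 \; .
\end{equation}

\emph{Step 1: $\sup_{g \in G} \|\al_E(V_g) - V_g\|_2 \to 0$ when $|E| \to 0$.}
On $p L^2(\cMt) p = L^2(C \ovt A) \ot p L^2(\cM) p$, the representation $\Ad V_g$ equals $\si_g \ot \Ad V_g$. By \eqref{eq.regular}, applied to $C \ovt A$, and Fell's absorption principle, $G_i$ acts on the orthogonal complement of $p L^2(\cM) p$ by a multiple of the regular representation. Since $G_i$ is nonamenable, there are finite sets $F_i \subset G_i$ containing $e$ and a $\kappa > 0$ such that
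\begin{equation}\label{eq.gap}
\|(1-\cE)\xi\|_2 \leq \kappa \max_{g \in F_i} \|V_g \xi V_g^* - \xi\|_2 \quad\text{for all}\;\; \xi \in p L^2(\cMt) p \; , \; i = 1,2 \; .
\end{equation}
Put $\eps = \max \{ \|\al_E(V_g) - V_g\|_2 \mid g \in F_1 \cup F_2 \}$, which tends to $0$ with $|E|$. Let $h \in G_2$ and $\eta = \al_E(V_h)$. For $g \in F_1$, we have $\al_E(V_g) \eta \al_E(V_g)^* = \eta$ and thus $\|V_g \eta V_g^* - \eta\|_2 \leq 2\eps$. In particular, $\|p \eta p - \eta\|_2 \leq 2\eps$. Applying \eqref{eq.gap} to $p \eta p$ gives $\|(1-\cE)\eta\|_2 \leq (4\kappa+2)\eps$. By \eqref{eq.transversal}, $\|\al_E(V_h) - V_h\|_2 \leq \sqrt{2} \, (4\kappa+2)\eps$. The same holds for $h \in G_1$, and $G = G_1 G_2$.

\emph{Step 2: writing $\al = \al_{[0,1]}$, there is a nonzero $w \in L^2(\cAt)$ with $V_g w \al(V_g)^* = w$ for all $g \in G$.}
Divide $[0,1]$ into intervals $E_1,\ldots,E_n$ of equal length and write $\al_k = \al_{E_k}$. By Step 1, we can choose $n$ so that $\|V_g \al_k(V_g)^* - p\|_2 \leq \|p\|_2 / 2$ for all $g$ and $k$. Let $v_k$ be the element of minimal $\|\cdot\|_2$ in the closed convex hull of $\{V_g \al_k(V_g)^* \mid g \in G\} \subset (\cAt)_1$. Then $v_k \neq 0$. This convex set is preserved by the isometric maps $x \mapsto V_g x \al_k(V_g)^*$ and, because $\al_k^2 = \id$, by $x \mapsto \al_k(x)^*$. So,
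$$v_k = p v_k \al_k(p) \; , \qquad V_g v_k = v_k \al_k(V_g) \; , \qquad \al_k(v_k) = v_k^* \; .$$
By \eqref{eq.gap}, $v_k v_k^* \in \cM$. A rotation of $[0,1]$ induces an automorphism of $\cMt$ that is the identity on $\cM$ and conjugates $\al_1$ to $\al_k$, and hence maps $v_1$ to $v_k$. So $d = v_k v_k^*$ does not depend on $k$, and $\al_k(d) = v_k^* v_k$. Define $w_1 = v_1$ and $w_k = v_k \al_k(w_{k-1})$. By induction,
$$V_g w_k = w_k \, \al_{E_1 \cup \cdots \cup E_k}(V_g) \quad\text{and}\quad w_k w_k^* = v_k (v_k^* v_k)^{k-1} v_k^* = d^k \neq 0 \; .$$
Since also $p w_n = w_n$, we can take $w = w_n$.

\emph{Step 3: conclusion.}
The vector $w$ is invariant under the representation $\xi \mapsto \om_g \si_g(\xi) \al(\om_g)^*$ on $L^2(C) \ot p L^2(A \ovt \cA) \al(p)$. This is a tensor product representation, and $\si$ is weakly mixing on $L^2(C) \ominus \C 1$. So, $w \in L^2(A \ovt \cA)$. Let $e_\C$ be the projection of $L^2(A)$ onto $\C 1$ and define the unitary
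$$\Psi : L^2(A \ovt A \ovt \cN) \to L^2\bigl(B(L^2(A)) \ovt \cN\bigr) : \Psi(b \ot a \ot x) = a e_\C b \ot x \; .$$
It satisfies $\Psi(x \xi \al(y)) = x \Psi(\xi) y$ for $x,y \in \cA$, and $\Psi(\si_g(\xi)) = s_g \Psi(\xi) s_g^*$. So $T = \Psi(w)$ is nonzero and $\rho_g T \rho_g^* = T$ for all $g \in G$. For small $\delta > 0$, the spectral projection $1_{(\delta,\infty)}(TT^*)$ is nonzero, has finite trace, lies under $p$ and commutes with $\rho$. It belongs to $B(L^2(A)) \ovt \cN$, the commutant of the right $N$-action. Its range is the required submodule.
\end{proof}

\begin{cor}\label{cor.unitary}
Let $A \subset (P,\tau)$ and let $U,V : G \to \cU(P)$ be homomorphisms. Assume that $U_g a U_g^* = \si_g(a)$ for $a \in A$ and that $\Ad U$ is weakly mixing on $L^2(P) \ominus \C 1$. Let $\cH \subset L^2(P)$ be a nonzero right $A$-submodule of finite $A$-dimension with $V_g \cH U_g^* = \cH$ for all $g$. Then there are a unitary $Z \in P \cap \cH$ and a character $\chi : G \to \T$ such that $V_g = \chi(g) \, Z U_g Z^*$ for all $g \in G$.
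\end{cor}

\begin{proof}
By Theorem \ref{thm.cocycle} with $N = \C$, there are a row $\xi = (\xi_1,\ldots,\xi_m)$ of orthonormal vectors in $\cH$ and a unitary representation $\chi$ of $G$ on $\C^m$ such that $V_g \xi = \xi (\chi(g) \ot U_g)$. The spectral projections of $\xi^* \xi \in L^1(M_m(\C) \ot P)$ commute with all $\chi(g) \ot U_g$. The entries of such a projection span a finite dimensional $\Ad U$-invariant space and are therefore scalar. So, $\xi_i^* \xi_j = \delta_{ij} 1$. Since $P$ is finite, $m = 1$ and $Z = \xi_1$ is unitary.
\end{proof}

\section{A conjugacy criterion}

The proof of the next result is modeled on the proof of \cite[Theorem 3.3]{IPV10}, which says that symmetric $2$-cocycles on group von Neumann algebras are coboundaries. In particular, the idea to slice the unitary $X$ below comes from there. Thanks to weak mixing, we do not need any $2$-cocycle identity.

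\begin{thm}\label{thm.criterion}
Let $(B,\Lambda)$ be a gms decomposition of $(P,\tau)$ with dual coaction $\Delta$. Let $\cG \subset \cU(P)$ be a countable subgroup such that $(\Ad u)_{u \in \cG}$ is weakly mixing on $L^2(P) \ominus \C 1$. Assume that $Z \in P \ovt P$ is a unitary with $\Delta(u) = Z (u \ot u) Z^*$ for all $u \in \cG$. Then $z^* \cG z \subset \Lambda$ for some $z \in \cU(P)$.
\end{thm}

\begin{proof}
Let $q_v$ be the projection of $L^2(P)$ onto $L^2(B) v$. The unitary $W = \sum_{v \in \Lambda} q_v \ot v$ in $B(L^2(P)) \ovt P$ satisfies $\Delta(x) = W (x \ot 1) W^*$ for all $x \in P$. Put $X = Z^* W$. Then $X$ commutes with $R(B) \ot 1$ and
\begin{equation}\label{eq.X}
(u^* \ot 1) X (u \ot 1) = (1 \ot u) X \; , \qquad (R(v)^* \ot 1) X (R(v) \ot 1) = X (1 \ot v)
\end{equation}
for all $u \in \cG$ and $v \in \Lambda$.

We claim that the slices $(\id \ot \om)(X)$, $\om \in P_*$, generate an abelian von Neumann algebra $\cD$. In leg numbering notation, $X_{12} X_{13} = Z_{12}^* \, (\Delta \ot \id)(Z^*) \, W_{12} W_{13}$. Exchanging the last two legs and using that $W_{12} W_{13} = W_{13} W_{12}$, we get that $X_{12} X_{13} (X_{13} X_{12})^*$ belongs to $P \ovt P \ovt P$. Both $X_{12} X_{13}$ and $X_{13} X_{12}$ conjugate $u \ot 1 \ot 1$ to $u \ot u \ot u$. So this unitary commutes with $u \ot u \ot u$ for all $u \in \cG$. By weak mixing, it is a scalar $\lambda \in \T$. Thus, $X_{12} X_{13} = \lambda X_{13} X_{12}$ and $X_{13} X_{12}^* = \lambda X_{12}^* X_{13}$. For all slices $x,y$, this gives $xy = \lambda yx$ and $y x^* = \lambda x^* y$. Taking $x = y \neq 0$, positivity forces $\lambda = 1$, and the claim follows.

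Write $\cD = L^\infty(\Omega)$ for a standard probability space $\Omega$ and view $X \in \cD \ovt P$ as a Borel map $\Omega \to \cU(P)$. By \eqref{eq.X}, $\Ad u^*$ and $\Ad R(v)^*$ restrict to automorphisms of $\cD$. These are induced by nonsingular transformations of $\Omega$, which change $X(t)$ into $u X(t)$, resp.\ $X(t) v$.

Since $\Lambda$ is closed in $\cU(P)$, the formula $d(y\Lambda,z\Lambda) = \inf_{v \in \Lambda} \|y - zv\|_2$ turns $Y = \cU(P)/\Lambda$ into a separable metric space, on which $\cG$ acts isometrically. For a bounded Borel function $f$ on $Y$, define $\Phi(f) \in \cD$ by $\Phi(f)(t) = f(X(t)\Lambda)$. Then $\Phi(f)$ commutes with $R(B)$ and $R(\Lambda)$, so that $\Phi(f) \in P$. Also, $u^* \Phi(f) u = \Phi(f(u \, \cdot))$. So $\nu = \tau \circ \Phi$ is a $\cG$-invariant probability measure on $Y$ and $\Phi$ embeds $L^2(Y,\nu)$ equivariantly into $L^2(P)$. By weak mixing, the invariant function $d$ is $(\nu \times \nu)$-a.e.\ constant. By separability, there are arbitrarily small balls of positive measure, so that this constant is $0$. Thus $\nu$ is the Dirac measure at a point $z\Lambda$, and this point is fixed by $\cG$.
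\end{proof}

\section{Proof of Theorem \ref{thmB}}

We call a gms decomposition $(B_0,\Lambda_0)$ of $A_0$ \emph{invariant} if every $\be_g$ maps $B_0$ onto $B_0$ and $\Lambda_0$ onto $\Lambda_0$. In that case, the groups $\pi_k(\Lambda_0)$ and the unitaries $u_g$ generate a subgroup $\Lambda_0^{(\Gamma)} \rtimes G$ of $\cU(M)$. We say that the pair $(B_0^\Gamma, \Lambda_0^{(\Gamma)} \rtimes G)$ is \emph{induced} by $(B_0,\Lambda_0)$. We denote by $\Aut_\be(A_0)$ the group of trace preserving automorphisms $\theta_0$ of $A_0$ for which there is a $\vphi \in \Aut(\Gamma)$ with $\theta_0 \be_g \theta_0^{-1} = \be_{\vphi(g)}$ for all $g \in \Gamma$. Theorem \ref{thmB} is a special case of the first point of the following result.

\begin{thm}\label{thm.main}
Let $\Gamma \in \Crss$ be torsion free and let $\be$ be a trace preserving action, with nontrivial kernel, of $\Gamma$ on a tracial von Neumann algebra $A_0 \neq \C 1$. Define $M$ by \eqref{eq.M}.
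\begin{enumerate}
\item Every invariant gms decomposition of $A_0$ induces a gms decomposition of $M$. Every gms decomposition of $M$ is unitarily conjugate to an induced one.
\end{enumerate}
Let $(B,\Lambda)$ and $(B',\Lambda')$ be induced by $(B_0,\Lambda_0)$ and $(B_1,\Lambda_1)$.
\begin{enumerate}[start=2]
\item The algebras $B$ and $B'$ are unitarily conjugate iff $B_0 = B_1$. The two decompositions are unitarily conjugate iff $B_0 = B_1$ and $\T\Lambda_0 = \T\Lambda_1$.
\item The algebras $B$ and $B'$ are conjugate by an automorphism of $M$ iff $\theta_0(B_0) = B_1$ for some $\theta_0 \in \Aut_\be(A_0)$. The two decompositions are conjugate by an automorphism iff $\theta_0$ can be chosen such that moreover $\theta_0(\T\Lambda_0) = \T\Lambda_1$.
\end{enumerate}
\end{thm}

In the following four lemmas, $(B,\Lambda)$ is an arbitrary gms decomposition of $M$, with dual coaction $\Delta$. For $F \subset G$, we write $P_F$ for the projection of $L^2(M)$ onto $\bigoplus_{g \in F} L^2(A) u_g$. The first lemma is standard, cf.\ \cite[Section 2]{Va10}.

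\begin{lemma}\label{lem.near}
\begin{enumerate}
\item For every $\eps > 0$, there is a finite set $F \subset G$ with $\|b - P_F(b)\|_2 \leq \eps$ for all $b \in (B)_1$.
\item The trace $\Tr$ is semifinite on the relative commutant $\cC$ of $B$ in $\langle M,e_A \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H < G$ be a normal subgroup, put $D = A \rtimes H$ and assume that $B \prec D$. The finite trace projections in $\langle M,e_D \rangle$ that commute with $B$ form a directed set with nonzero supremum. This supremum commutes with $B$, $\Lambda$, $R(A)$ and all $R(u_g)$. Since $M$ is a factor, it equals $1$. Take such a projection $q$ with $\|q \hat{1} - \hat{1}\| \leq \eps/4$, where $\hat{1} \in L^2(M)$ is the trace vector. Then take a finite set $F \subset G$ with $\|(1-P_{FH}) q\|_{2,\Tr} \leq \eps/4$. Since $\|T \hat{1}\| \leq \|T\|_{2,\Tr}$ for all $T \in \langle M,e_D \rangle$, we get for $b \in (B)_1$ that
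$$\|b - P_{FH}(b)\|_2 \leq \|b(\hat{1} - q\hat{1})\| + \|(1-P_{FH}) q b \hat{1}\| \leq \eps/2 \; .$$
By Lemma \ref{lem.rss}(1), this applies to $H = G_1$ and $H = G_2$. Since $F G_1 \cap F' G_2$ is finite when $F$ and $F'$ are finite, (1) follows. By (1) and Lemma \ref{lem.intertwine}, $B \prec A$. So we can also take $H = \{e\}$, which gives (2).
\end{proof}

We write $\Delta(u)$, $u \ot 1$ and $u \ot u$ for the homomorphisms $G \to \cU(M \ovt M)$ sending $g$ to $\Delta(u_g)$, $u_g \ot 1$ and $u_g \ot u_g$.

\begin{lemma}\label{lem.cocycle}
We have $\Delta(u) \prec u \ot 1$ over $A \ovt M$.
\end{lemma}

\begin{proof}
Let $\cP \subset \langle M,e_A \rangle$ be the von Neumann algebra generated by $\cC$ and $\Lambda$. It contains $M$, because $B \subset \cC$. By Lemma \ref{lem.near}(2), there are $\Tr$-preserving normal conditional expectations $E_\cC$ and $E_\cP$. Let $v \in \Lambda \setminus \{1\}$. We have $E_\cC(d v d^*) = E_\cC(v)$ for all $d \in \cU(B)$, so that $E_\cC(v) = E_\cC(E_B(v)) = 0$ by \eqref{eq.average}. Since $\Lambda$ normalizes $\cC$, this means that $\cP = \cC \rtimes \Lambda$. So $\Delta$ extends to the dual coaction
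$$\Deltat : \cP \to \cP \ovt M : \Deltat(cv) = cv \ot v \quad\text{for}\;\; c \in \cC \; , \; v \in \Lambda \; .$$
It is trace preserving, because $(\id \ot \tau) \circ \Deltat = E_\cC$ on $\cP$.

The trace preserving automorphism $\gamma_g = \Ad R(u_g^*)$ of $\langle M,e_A \rangle$ fixes $M$ pointwise. So it preserves $\cC$ and $\cP$, and $\Deltat \circ \gamma_g = (\gamma_g \ot \id) \circ \Deltat$. The automorphism $\Ad u_g \circ \gamma_g$ fixes $e_A$ and preserves $\cP$. It thus fixes $E_\cP(e_A)$. Therefore,
$$T = \Deltat(E_\cP(e_A)) \in \langle M,e_A \rangle \ovt M = \langle M \ovt M, e_{A \ovt M} \rangle$$
commutes with $\Delta(u_g) (R(u_g^*) \ot 1)$ for all $g \in G$. Since $0 \leq T \leq 1$ and $T$ has trace $1$, condition (2) of Lemma \ref{lem.intertwine} holds.
\end{proof}

In analogy with \cite{Io10,IPV10}, define the \emph{height} of $x \in M$ as $h(x) = \max_{v \in \Lambda} \|E_B(x v^*)\|_2$.

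\begin{lemma}\label{lem.height}
There is a $c > 0$ such that $h(u_g) \geq c$ for all $g \in G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.cocycle} and Theorem \ref{thm.cocycle} with $N = M$, we have $\Delta(u) \prec u \ot 1$ over $1 \ot M$. As before, let $q_v$ be the projection onto $L^2(B) v$, so that $\Delta(u_g) = \sum_v q_v(u_g) \ot v$. For elementary tensors $x = x_1 \ot x_2$ and $y = y_1 \ot y_2$,
$$E_{1 \ot M}\bigl(x^* \Delta(u_g) y (u_g^* \ot 1)\bigr) = 1 \ot x_2^* \Bigl( \sum_{v \in \Lambda} \bigl\langle q_v(u_g) , q_v(x_1 u_g y_1^*) \bigr\rangle \, v \Bigr) y_2 \; .$$
The coefficient of $v$ has modulus at most $h(u_g) \, \|q_v(x_1 u_g y_1^*)\|_2$. So the $\|\cdot\|_2$ of the whole expression is at most $h(u_g) \, \|x\| \, \|y\|$. Now use condition (3) of Lemma \ref{lem.intertwine}, with $P_0$ the set of elementary tensors.
\end{proof}

\begin{lemma}\label{lem.second}
We have $\Delta(u) \prec u \ot u$ over $A \ovt A$.
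\end{lemma}

\begin{proof}
Put $\eps = c^4/8$. Use Lemma \ref{lem.near}(1) to choose a finite set $F$ for $\eps$, and then a finite set $F'$ for $\eps/|F|$. Fix $g \in G$. For $b,b' \in (B)_1$, we have $\|P_F(b)\| \leq |F|$ and hence $\|b u_g b' - P_F(b) u_g P_{F'}(b')\|_2 \leq 2\eps$. Writing $Q = P_{FgF'}$, it follows that
\begin{equation}\label{eq.hull}
\|x - Q(x)\|_2 \leq 2\eps \quad\text{for all}\;\; x \in \overline{\operatorname{conv}}^{\|\cdot\|_2} \bigl( (B)_1 \, u_g \, (B)_1 \bigr) \; .
\end{equation}
Take $v \in \Lambda$ such that $b = E_B(u_g v^*)$ satisfies $\|b\|_2 \geq c$. By \eqref{eq.average}, $bv$ lies in the closed convex hull of the elements $d \, u_g \, (v^* d^* v)$, $d \in \cU(B)$. So \eqref{eq.hull} applies to $bv$ and to $b^* b v$. Since
$$\langle \Delta(u_g) \, , \, bv \ot b^* b v \rangle = \|b\|_2^4 \geq c^4 \; ,$$
we conclude that $\|(Q \ot Q)\Delta(u_g)\|_2 \geq c^4 - 4\eps = c^4/2$. Let $\cF$ consist of the unitaries $u_k \ot u_l$ with $k,l \in F \cup (F')^{-1}$. This set does not depend on $g$, and
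$$\sum_{x,y \in \cF} \bigl\|E_{A \ovt A}\bigl(x^* \Delta(u_g) y (u_g \ot u_g)^*\bigr)\bigr\|_2^2 \geq \|(Q \ot Q)\Delta(u_g)\|_2^2 \geq c^8/4 \; .$$
So condition (3) of Lemma \ref{lem.intertwine} holds.
\end{proof}

We can now prove Theorem \ref{thm.main}. The recovery of $(B_0,\Lambda_0)$ from the fixed points of $K$ and the arguments for (2) are essentially those of \cite{KV15}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
(1) Let $(B,\Lambda)$ be a gms decomposition of $M$. The diagonal action $G \actson A \ovt A$ is the action \eqref{eq.M} associated with $\be \ot \be$. By Lemmas \ref{lem.second} and \ref{lem.mixing}(1), we can apply Corollary \ref{cor.unitary} to $A \ovt A \subset M \ovt M$. We get a unitary $Z$ and a character $\chi$ with $\Delta(u_g) = \chi(g) \, Z (u_g \ot u_g) Z^*$. Then Theorem \ref{thm.criterion} applies to $\cG = \{\chi(g) u_g \mid g \in G\}$. After a unitary conjugacy of $(B,\Lambda)$, we thus have
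$$u_g \in \T\Lambda \quad\text{for all}\;\; g \in G \; .$$
In particular, $\Ad u_g$ preserves $B$ and $\Lambda$. Put $B_0 = \pi_e^{-1}(B)$ and $\Lambda_0 = \pi_e^{-1}(\Lambda)$. Both are $\be$-invariant, and we have $B_0^\Gamma \subset B$ and $\Lambda_0^{(\Gamma)} \rtimes G \subset \T\Lambda$. By Lemmas \ref{lem.fourier} and \ref{lem.mixing}(3), the Fourier expansion of an element of $\pi_e(A_0)$ only involves $\pi_e(B_0)$ and $\pi_e(\Lambda_0)$. So $A_0 = B_0 \rtimes \Lambda_0$ and the spaces $L^2(B_0^\Gamma) v$, $v \in \Lambda_0^{(\Gamma)} \rtimes G$, span $L^2(M)$. Comparing with $L^2(M) = \bigoplus_{v \in \Lambda} L^2(B) v$, we get that $B = B_0^\Gamma$ and $\T\Lambda = \T(\Lambda_0^{(\Gamma)} \rtimes G)$. If $a \in A_0$ commutes with $B_0$, then $\pi_e(a)$ commutes with $B$, so that $a \in B_0$. So $(B_0,\Lambda_0)$ is an invariant gms decomposition that induces $(B,\Lambda)$.

Conversely, let $(B_0,\Lambda_0)$ be an invariant gms decomposition. The only point to check is that $B = B_0^\Gamma$, which is maximal abelian in $A$, is maximal abelian in $M$. So let $g \in G \setminus \{e\}$ and $a \in A$ with $ba = a\si_g(b)$ for all $b \in B$. The fixed point set of $g$ in $\Gamma$ is empty or a coset of an amenable subgroup, so that $g$ moves infinitely many points $k$. Take a nonzero $b_0 \in B_0$ with $\tau_0(b_0) = 0$, put $b = \pi_k(b_0)$ and let $k \to \infty$ through such points. Then $\|ba\|_2 \to \|b_0\|_2 \|a\|_2$ and $\langle ba, a\si_g(b) \rangle \to 0$. So, $a = 0$.

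(2) Assume that $w \in \cU(B_0) \setminus B_1$, so that $r = \|E_{B_1}(w)\|_2 < 1$. Choose disjoint sets $S_m \subset \Gamma$ with $|S_m| = m$ and put $w_m = \prod_{k \in S_m} \pi_k(w) \in \cU(B)$. If $a,a' \in (A)_1$ depend on finitely many coordinates, then $\|E_{B'}(u_g a w_m a' u_h)\|_2 \leq r^m$ for all $g,h \in G$ and large $m$. By approximation, $\|E_{B'}(z w_m z^*)\|_2 \to 0$ for every $z \in M$. So if $B$ and $B'$ are unitarily conjugate, then $B_0 \subset B_1$ and, by symmetry, $B_0 = B_1$.

Next assume that $z \in \cU(M)$ satisfies $z \T\Lambda z^* = \T\Lambda'$. Then $z u_g z^* \in \cU(A) u_{\phi(g)}$ for a homomorphism $\phi : G \to G$. The square summable function $k \mapsto \|E_A(z u_k^*)\|_2$ on $G$ is invariant under $k \mapsto \phi(g) k g^{-1}$. So, if $k$ and $l$ lie in its support, $k^{-1} l$ has a finite conjugacy class and $k = l$. Thus $z \in A u_k$ and, replacing $z$ by $z u_k^*$, we may assume that $z \in A$. For $v \in \Lambda_0$, we then have $\|z \pi_k(v) z^* - \pi_k(v)\|_2 \to 0$ when $k \to \infty$ in $\Gamma$. The distance from $\pi_k(v)$ to the closed set $\T\Lambda'$ does not depend on $k$, and is therefore $0$. So $\Lambda_0 \subset \T\Lambda_1$ and, by symmetry, $\T\Lambda_0 = \T\Lambda_1$. The converse implications in (2) are trivial.

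(3) Given $\theta_0 \in \Aut_\be(A_0)$ with corresponding $\vphi$, the formulas $\pi_k(a) \mapsto \pi_{\vphi(k)}(\theta_0(a))$ and $u_{(g,h)} \mapsto u_{(\vphi(g),\vphi(h))}$ define an automorphism of $M$. This proves that the conditions are sufficient. By (2), their necessity follows from the following claim: for every $\theta \in \Aut(M)$, there is a $\theta_0 \in \Aut_\be(A_0)$ such that $(\theta(B),\theta(\Lambda))$ is unitarily conjugate to the decomposition induced by $(\theta_0(B_0),\theta_0(\Lambda_0))$. To prove the claim, we may compose $\theta$ with inner automorphisms. By (1), we may assume that $(\theta(B),\theta(\Lambda))$ is identical to the decomposition induced by some $(B_2,\Lambda_2)$.

An element $x \in \Lambda$ belongs to $\Lambda_0^{(\Gamma)}$ iff every finite set of conjugates of $x$ commutes with some conjugate of $x$. Indeed, if $x \in \Lambda_0^{(\Gamma)}$, we can translate its support away from any finite set. Otherwise, one of the two natural surjections $\Lambda \to \Gamma$ maps $x$ to an element $g \neq e$. By Lemma \ref{lem.rss}(2), finitely many conjugates of $g$ generate a nonamenable subgroup, and its centralizer in $\Gamma$ is trivial.

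By this characterization, $\theta(\T\Lambda_0^{(\Gamma)}) = \T\Lambda_2^{(\Gamma)}$. So $\theta(A) = A$ and $\theta(u_g) \in \cU(A) u_{\phi(g)}$ for some $\phi \in \Aut(G)$. Apply Corollary \ref{cor.unitary} to $V_g = \theta(u_{\phi^{-1}(g)})$, $U_g = u_g$ and $\cH = L^2(A)$. Composing $\theta$ with an inner automorphism given by a unitary in $A$, we get that
$$\theta(A) = A \quad\text{and}\quad \theta(u_g) \in \T u_{\phi(g)} \quad\text{for all}\;\; g \in G \; .$$
The nonamenable group $\phi(K)$ fixes $\theta(\pi_e(A_0))$ pointwise. By Lemma \ref{lem.mixing}(2), $\theta(\pi_e(A_0)) \subset \pi_k(A_0)$ for some $k$. Composing $\theta$ with some $\Ad u_g$, we may assume that $k = e$. In the same way, $\theta^{-1}(\pi_e(A_0)) \subset \pi_l(A_0)$ for some $l$. The left hand side contains $\pi_e(A_0)$, so that $l = e$. Thus, $\theta \circ \pi_e = \pi_e \circ \theta_0$ for a trace preserving automorphism $\theta_0$ of $A_0$. The diagonal subgroup of $G$ is the stabilizer of $\pi_e(A_0)$. So $\phi$ restricts to an automorphism of this subgroup, and $\theta_0 \in \Aut_\be(A_0)$. Since $B$ is generated by the $G$-translates of $\pi_e(B_0)$ and $\Lambda$ is generated by $\pi_e(\Lambda_0)$ and $G$, the claim follows.
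\end{proof}

\section{Examples from unitriangular groups}\label{sec.examples}

By Theorem \ref{thm.main}, it remains to find an action $\be$ with exactly $n$ invariant gms decompositions. As in \cite[Proposition 6.1]{KV15}, we detect these through the fixed point algebras of stabilizer subgroups. We arrange for these algebras to be two-dimensional.

Let $\cR$ be the ring of $\Z \times \Z$ matrices over $\Z/2\Z$ having finitely many nonzero entries, with matrix units $e_{ab}$. Let $S$ be the group of invertible elements of $1 + \cR$. As an increasing union of groups $\GL(m,\Z/2\Z)$, $m \geq 3$, it is locally finite, nonabelian and simple. Let $t$ be the permutation matrix of the shift on $\Z$.

Fix $n \geq 1$. Let $H$ be the group of upper unitriangular matrices $(y_{ij})_{0 \leq i,j \leq n}$ with $y_{ij} \in \cR$ for $i < j$. Put $A_0 = L(H)$ and view $H \subset \cU(A_0)$. Since $H$ is nilpotent, $A_0$ is amenable. The group
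$$\Gamma_0 = (S \rtimes \langle t \rangle) \times S^n \quad\text{acts on $H$ by}\quad \bigl((g_0,\ldots,g_n) \cdot y\bigr)_{ij} = g_i \, y_{ij} \, g_j^{-1} \; .$$
Testing on matrix units shows that this action is faithful, and we view $\Gamma_0 \subset \Aut(A_0)$. We take $\Gamma = \F_\infty$ and any surjective homomorphism $\be : \Gamma \to \Gamma_0$. Its kernel is nontrivial, because $\Gamma_0$ has torsion.

For $i < j$, let $H_{ij} \cong (\cR,+)$ be the subgroup of $H$ in which all off-diagonal entries except the $(i,j)$-entry vanish. We have $[H_{ij},H_{jl}] = H_{il}$, so that $H$ is generated by the subgroups $H_{i-1,i}$. For $1 \leq k \leq n$, we have $H = N_k \rtimes \Sigma_k$, where the abelian group $N_k = \prod_{i < k \leq j} H_{ij}$ is the normal closure of $H_{k-1,k}$ and where $\Sigma_k$ is generated by the $H_{i-1,i}$ with $i \neq k$.

\begin{prop}\label{prop.examples}
The pairs $(L(N_k),\Sigma_k)$, $1 \leq k \leq n$, are invariant gms decompositions of $A_0$. Every invariant gms decomposition of $A_0$ is identical to one of them.
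\end{prop}

\begin{proof}
For the first statement, we only have to show that $L(N_k)$ is maximal abelian, i.e.\ that every $y \in H \setminus N_k$ has infinitely many conjugates under $N_k$. Split the indices into $i < k$ and $i \geq k$, and write $y = \bigl(\begin{smallmatrix} a & c \\ 0 & d \end{smallmatrix}\bigr)$. Conjugation by $\bigl(\begin{smallmatrix} 1 & x \\ 0 & 1 \end{smallmatrix}\bigr)$ adds $xd - ax$ to $c$. View these blocks as matrices over $\Z/2\Z$. If $a \neq 1$, let $x$ have a single nonzero column $\xi$, with $a\xi \neq \xi$. For all but finitely many positions of this column, $xd = x$, so that $xd - ax$ takes infinitely many values. If $a = 1$, then $d \neq 1$ and we argue with rows.

Now let $(B_0,\Lambda_0)$ be an invariant gms decomposition and fix $i < j$. We claim that
\begin{equation}\label{eq.dichotomy}
H_{ij} \subset B_0 \quad\text{or}\quad H_{ij} \subset \T\Lambda_0 \; .
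\end{equation}
The group $S$ acts on the finitely supported columns and rows over $\Z/2\Z$. Let $\delta$ be the $0$'th basis column. Its stabilizer in $S$ contains all $1 + e_{ab}$ with $b \notin \{0,a\}$. So, under this stabilizer, every nonzero row and every column other than $0$ and $\delta$ has an infinite orbit. The transposed statement holds for the stabilizer of the row $\delta^T$. In particular, all nonzero rows and columns have an infinite $S$-orbit.

Let $x \in H_{ij}$ be the element with entry $e_{00}$. It is fixed by
$$L = \{ g \in S^{n+1} \mid g_i \delta = \delta \;\text{and}\; \delta^T g_j = \delta^T \} \; .$$
Assume that $y \in H$ has a finite $L$-orbit and that $y_{rs} \neq 0$ for some $r < s$. Acting with $g_r$, we find that $r = i$ and that all columns of $y_{rs}$ equal $0$ or $\delta$. Acting with $g_s$, we find that $s = j$ and that all rows equal $0$ or $\delta^T$. So, $y = x$. By the remark in Section \ref{sec.mixing}, every element of $A_0$ with a finite $L$-orbit thus belongs to $\C 1 + \C x$. If $x \notin B_0$, Lemma \ref{lem.fourier} provides such an element $v \in \Lambda_0 \setminus \{1\}$. Since $\tau_0(v) = 0$, we get that $x \in \T\Lambda_0$. The $\Gamma_0$-orbit of $x$ generates $H_{ij}$, so that \eqref{eq.dichotomy} follows.

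By \eqref{eq.dichotomy}, $H$ normalizes $B_0$. We cannot have $H \subset \T\Lambda_0$, since this would give $B_0 = \C 1$. So $H_{k-1,k} \subset B_0$ for some $k$, and then $N_k \subset B_0$. Since $L(N_k)$ is maximal abelian, $B_0 = L(N_k)$. By \eqref{eq.dichotomy} again, $\Sigma_k \subset \T\Lambda_0$. Since $B_0$ and $\Sigma_k$ generate $A_0$, we get that $\T\Sigma_k = \T\Lambda_0$.
\end{proof}

The following result implies Theorem \ref{thmA}.

\begin{thm}
For the action $\be$ above, the II$_1$ factor $M$ given by \eqref{eq.M} has exactly $n$ gms decompositions up to unitary conjugacy. No two of the corresponding Cartan subalgebras $L(N_k)^\Gamma$, $1 \leq k \leq n$, are conjugate by an automorphism of $M$.
\end{thm}

\begin{proof}
By Theorem \ref{thm.main} and Proposition \ref{prop.examples}, it suffices to prove that $k = l$ whenever $\theta_0 \in \Aut_\be(A_0)$ maps $L(N_k)$ onto $L(N_l)$. Conjugation by $\theta_0$ is an automorphism of $\Gamma_0$. The torsion elements of $\Gamma_0$ form the subgroup $S_0 \times \cdots \times S_n$, where $S_i$ is the $i$'th copy of $S$. The $S_i$ are the minimal normal subgroups of this product, and are thus permuted by $\theta_0$. Moreover, $S_0$ is preserved: its centralizer in $\Gamma_0$ is the torsion group $S_1 \times \cdots \times S_n$, while all other $S_i$ commute with $t$.

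For $1 \leq j \leq n$, the fixed point algebra of $\prod_{i \neq 0,j} S_i$ in $A_0$ is $L(H_{0j})$, because nonzero rows and columns have infinite $S$-orbits. So $\theta_0$ permutes the $n$ algebras $L(H_{0j})$. Exactly $n+1-k$ of them are contained in $L(N_k)$. Hence, $k = l$.
\end{proof}

\begin{thebibliography}{CIOS21}\setlength{\itemsep}{0ex}\small

\bibitem[BV12]{BV12} M. Berbec and S. Vaes, W$^*$-superrigidity for group von Neumann algebras of left-right wreath products. \emph{Proc. Lond. Math. Soc.} \textbf{108} (2014), 1116--1152.

\bibitem[CIK13]{CIK13} I. Chifan, A. Ioana and Y. Kida, W$^*$-superrigidity for arbitrary actions of central quotients of braid groups. \emph{Math. Ann.} \textbf{361} (2015), 563--582.

\bibitem[CIOS21]{CIOS21} I. Chifan, A. Ioana, D. Osin and B. Sun, Wreath-like products of groups and their von Neumann algebras I: W$^*$-superrigidity. \emph{Ann. of Math.} \textbf{198} (2023), 1261--1303.

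\bibitem[CJ82]{CJ82} A. Connes and V.F.R. Jones, A II$_1$ factor with two nonconjugate Cartan subalgebras. \emph{Bull. Amer. Math. Soc.} \textbf{6} (1982), 211--212.

\bibitem[DV24]{DV24} M. Donvil and S. Vaes, W$^*$-superrigidity for cocycle twisted group von Neumann algebras. arXiv:2401.06053.

\bibitem[DV25]{DV25} M. Donvil and S. Vaes, W$^*$-superrigidity for discrete quantum groups. arXiv:2504.03266.

\bibitem[Dr15]{Dr15} D. Drimbe, Cocycle superrigidity for coinduced actions. arXiv:1512.00093.

\bibitem[Io10]{Io10} A. Ioana, W$^*$-superrigidity for Bernoulli actions of property (T) groups. \emph{J. Amer. Math. Soc.} \textbf{24} (2011), 1175--1226.

\bibitem[Io11]{Io11} A. Ioana, Uniqueness of the group measure space decomposition for Popa's HT factors. \emph{Geom. Funct. Anal.} \textbf{22} (2012), 699--732.

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa and S. Vaes, A class of superrigid group von Neumann algebras. \emph{Ann. of Math.} \textbf{178} (2013), 231--286.

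\bibitem[JX26]{JX26} Y. Jiang and Q. Xu, Factors with prescribed number of invariant subalgebras not arising from subgroups. arXiv:2605.01795.

\bibitem[KV15]{KV15} A.S. Krogager and S. Vaes, A class of II$_1$ factors with exactly two group measure space decompositions. arXiv:1512.06677.

\bibitem[NV26]{NV26} S. Novac and S. Vaes, Outer automorphism groups of III$_1$ factors. arXiv:2612.03926.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one Cartan subalgebra. \emph{Ann. of Math.} \textbf{172} (2010), 713--749.

\bibitem[Po01]{Po01} S. Popa, Some rigidity results for non-commutative Bernoulli shifts. \emph{J. Funct. Anal.} \textbf{230} (2006), 273--328.

\bibitem[Po03]{Po03} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I. \emph{Invent. Math.} \textbf{165} (2006), 369--408.

\bibitem[Po05]{Po05} S. Popa, Cocycle and orbit equivalence superrigidity for malleable actions of w-rigid groups. \emph{Invent. Math.} \textbf{170} (2007), 243--295.

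\bibitem[Po06]{Po06} S. Popa, On the superrigidity of malleable actions with spectral gap. \emph{J. Amer. Math. Soc.} \textbf{21} (2008), 981--1000.

\bibitem[PV09]{PV09} S. Popa and S. Vaes, Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity. \emph{Invent. Math.} \textbf{182} (2010), 371--417.

\bibitem[PV11]{PV11} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups. \emph{Acta Math.} \textbf{212} (2014), 141--198.

\bibitem[PV12]{PV12} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups. \emph{J. Reine Angew. Math.} \textbf{694} (2014), 215--239.

\bibitem[PV21]{PV21} S. Popa and S. Vaes, W$^*$-rigidity paradigms for embeddings of II$_1$ factors. arXiv:2102.01664.

\bibitem[Va10]{Va10} S. Vaes, One-cohomology and the uniqueness of the group measure space decomposition of a II$_1$ factor. \emph{Math. Ann.} \textbf{355} (2013), 661--696.

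\end{thebibliography}

\end{document}
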